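\documentclass[preprint,amsmath,amssymb,nofootinbib]{revtex4}

\newcommand{\eq}[1]{eq.~(\ref{eq:#1})}

\begin{document}

\title{A calculable hidden solution to the $\mu/B_\mu$ problem in gauge mediation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a weakly coupled, renormalizable hidden sector which solves the
$\mu/B_\mu$ problem of gauge mediation. The messenger sector is the simplest
one, and generates both the $\mu$ and the $B_\mu$ operator at one loop.
Earlier hidden sector solutions remove the excess $B_\mu$ with a large
anomalous dimension, whose sign is assumed and whose size is now bounded by
the conformal bootstrap. We use a Ward identity instead. The scalar partner
of a hidden Goldstone boson adjusts until the $D$-term of $X^\dagger X$
cancels, while the $F$-term of $X$ survives. We show that a model with six
gauge singlets has such a vacuum in an open region of its parameter space.
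What remains of $B_\mu$ is controlled by one Yukawa coupling and by the ratio
of hidden to messenger masses, and it can be made arbitrarily small. The same
cancellation removes the scalar masses, so that the model realizes complete
scalar sequestering without strong dynamics.
\end{abstract}

\maketitle

Gauge mediation \cite{Dine:1994vc,Dine:1995ag,Giudice:1998bp} explains why
superpartner masses respect flavor. Its weak point is the Higgs sector: the
couplings which give $\mu$ the right size tend to make $B_\mu$ too large by a
loop factor \cite{Dvali:1996cu}. Roy and Schmaltz \cite{Roy:2007nz} and
Murayama, Nomura and Poland \cite{Murayama:2007ge} suggested that the hidden
sector can repair this, so that neither the messengers nor the MSSM need to
be modified. Their proposal rests on an assumption about strong dynamics. In
this paper we give a hidden sector solution which needs no such assumption.

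We first recall the problem. Let $X$ be the hidden sector field which couples
to messengers of mass $M$. Below that scale the Higgs mass parameters and
gaugino masses come from \cite{Giudice:1988yz}
\begin{equation}
\label{eq:ops}
\int\! d^4\theta \left( k_\mu \frac{X^\dagger}{M}
 + k_B \frac{X^\dagger X}{M^2}\right) H_u H_d
 +\int\! d^2\theta\; w_a \frac{X}{M}\, W^a W^a + \text{h.c.}
\end{equation}
The hidden sector enters through two expectation values and their ratio,
\begin{equation}
\label{eq:G}
F=\Big\langle \int\! d^2\theta\, X\Big\rangle\; ,\qquad
D_X=\Big\langle \int\! d^4\theta\, X^\dagger X\Big\rangle\; ,\qquad
G\equiv \frac{D_X}{|F|^2}\; ,
\end{equation}
with the operators normalized at $M$. The gaugino masses and $\mu$ are
proportional to $F$, whereas $B_\mu$ is proportional to $D_X$. The simplest
messenger sector which generates \eq{ops} is \cite{Dvali:1996cu,Roy:2007nz}
\begin{equation}
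\label{eq:w-mess}
W_{\text{messenger}}=(M+X)(\bar R_1R_1+\bar R_2R_2)
 +\lambda_u H_u\bar R_1R_2+\lambda_d H_d\bar R_2R_1\; .
\end{equation}
It gives $k_B=-k_\mu=n\lambda_u\lambda_d/16\pi^2$, where $n$ counts the
components of $R_1$ which mix with $R_2$ through the neutral Higgs fields.
Hence
\begin{equation}
\label{eq:problem}
\frac{|B_\mu|}{|\mu|^2}=\frac{16\pi^2}{n|\lambda_u\lambda_d|}\;|G|\; .
\end{equation}
If $X$ is a classical background then $G=1$, but natural electroweak symmetry
breaking calls for $|G|\lesssim 10^{-2}$.

Most solutions accept $G=1$ and change the messenger or Higgs sector, see for
example \cite{Dvali:1996cu,Giudice:2007ca,Komargodski:2008ax}. The hidden
sector solution \cite{Roy:2007nz,Murayama:2007ge}, which builds on
\cite{Dine:2004dv}, uses conformal running down to a scale $E$ to obtain
$G\sim (E/M)^\gamma$. Here $\gamma=\Delta_{X^\dagger X}-2\Delta_X$ is assumed
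to be positive and of order one. Later work has left little room for this
assumption. Green and Shih showed that $\gamma<0$ at perturbative fixed
points \cite{Green:2012nqa}. Fitzpatrick and Shih found both signs in
effective AdS models, but only at order $1/N^2$ \cite{Fitzpatrick:2011hh}.
The numerical bootstrap \cite{Poland:2010wg,Poland:2011ey} gives
$\gamma\lesssim 0.1,\ 0.4,\ 0.7$ for $\Delta_X=1.2,\ 1.45,\ 2$. From these
bounds and the requirement of TeV gaugino masses, Knapen and Shih estimated
that $G$ falls no faster than
$(100~\text{TeV}/\sqrt F\,)^{\gamma/\Delta_X}$, where $\sqrt F$ stands for
the scale of supersymmetry breaking. For $\sqrt F<10^{10}$~GeV they found
that $G\sim 0.01$--$0.1$ is the most that running can achieve
\cite{Knapen:2013zla}.

Two ways around these limits have been noticed. Knapen and Shih remarked that
the effective coefficient in front of $(E/M)^\gamma$, which includes a
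$D$-term expectation value, could be small \cite{Knapen:2013zla}. And
couplings to exactly conserved currents do not generate scalar masses
\cite{Schmaltz:2006qs,Andrey:2010vx}. Green and Shih pointed out that
exploiting this for $B_\mu$ requires a supersymmetry breaking sector in which
the current stays conserved at all energies, and they did not pursue the
possibility \cite{Green:2012nqa}.

Here we construct such a sector. It has an exact, spontaneously broken $U(1)$
symmetry whose Ward identity forces $D_X$ to be small although $F$ is not. As
in the relaxation mechanisms of \cite{Ciafaloni:1997gy,Dimopoulos:1997je}, an
equation of motion takes the place of a tuning. In those models the adjusting
field couples to $H_uH_d$. Ours couples only to hidden fields, and so it
works for any messenger sector which feels supersymmetry breaking through
$X$.

The mechanism has three steps. The first is the known observation that $G$
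controls all scalar masses \cite{Perez:2008ng,Craig:2013wga}. To find the
potential of the visible scalars $\phi$ we may treat them as constants
\cite{Luty:2001jh,Schmaltz:2006qs}. Any operator of the form $X^\dagger X$
times visible fields then becomes a shift $\delta Z_X(\phi)$ in the
coefficient $Z_X$ of the kinetic term of $X$. The K\"ahler operators linear
in $X$ reduce to the same form. Those of the type $X\phi^\dagger\phi$ are
removed by a holomorphic rescaling of $\phi$, which produces the $A$-terms.
The $\mu$ operator mixes $X$ with the Higgs fluctuations, and completing the
square adds $-|k_\mu|^2(|H_u|^2+|H_d|^2)/M^2$ to $\delta Z_X$. Since the
hidden vacuum energy obeys $\partial V/\partial Z_X=-D_X$, the quadratic part
of the visible potential is $-D_X\,\delta Z_X(\phi)$. Therefore, at order
$1/M^2$ and up to loops of MSSM fields,
\begin{equation}
\label{eq:soft}
B_\mu=G\,\big(B_\mu\big)_0\; ,\qquad
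m^2_{\tilde q,\tilde l}=G\,\big(m^2_{\tilde q,\tilde l}\big)_0\; ,\qquad
m^2_{H_{u,d}}+|\mu|^2=G\,\big(m^2_{H_{u,d}}+|\mu|^2\big)_0\; .
\end{equation}
The subscript denotes the value for a classical $X$.

In the second step we suppose that $X$ enters the hidden superpotential only
through the product $y\,SX$. Here $y$ is a coupling and $S$ is a singlet which
appears nowhere else. Give $S$ a kinetic coefficient $Z_S$, and define $D_S$
in analogy with $D_X$. Canonical normalization shows that the effective
potential depends on $X,S,y,Z_X,Z_S$ only through $\sqrt{Z_X}\,X$,
$\sqrt{Z_S}\,S$ and $y/\sqrt{Z_XZ_S}$. Differentiating at $Z_X=Z_S=1$ we
find
\begin{equation}
\label{eq:ward}
D_X-D_S=\frac12\left(S\frac{\partial V}{\partial S}
 -X\frac{\partial V}{\partial X}+\text{c.c.}\right) .
\end{equation}
Thus $D_X=D_S$ at any stationary point, to all orders in perturbation theory.
This is the Ward identity for the conserved current multiplet
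$X^\dagger X-S^\dagger S$, whose $D$-term is a total derivative.

The third step is to make $D_S$ small. In terms of $s=yS$, the coupling $y$
appears only in the kinetic term $Z_S\,s^\dagger s/y^2$. Each propagator of
the $s$ multiplet costs a factor $y^2/Z_S$, so that
\begin{equation}
\label{eq:yexp}
V=V_0+\frac{y^2}{Z_S}\,V_1+\dots
\qquad\Rightarrow\qquad D_X=D_S=y^2\,V_1+\dots\; ,
\end{equation}
where $V_0$ is the potential with $s$ held fixed as a parameter. If $V_0$ has
a minimum at which $F\neq0$, then $G=\mathcal O(y^2)$, whatever the other
hidden interactions may be.

The difficulty is to find such a minimum. At tree level $D_X=|F|^2$, and
\eq{ward} describes a force which pushes $S$ toward the origin. This force
has to be balanced by loops, and the balance has to be stable. At weak
coupling a loop can compete with $|F|^2$ if it feels a larger $F$-term. This
suggests that $X$ should contain only a small admixture of the field which
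breaks supersymmetry.

We now turn to an explicit model. The messenger sector is \eq{w-mess}. The
hidden sector consists of six singlets with canonical kinetic terms and
\begin{equation}
\label{eq:w-hidden}
W_{\text{hidden}}=\Sigma\left(f+\frac{\lambda}{2}\Phi^2+\frac h2N^2\right)
 +m\,\Phi\bar\Phi+N\left(y\,SX-m_0\Phi-\epsilon\,\Sigma\right) .
\end{equation}
All parameters are positive, and $m$, $m_0$ and $\epsilon$ are masses. The
fields $\Sigma,\Phi,\bar\Phi$ form an O'Raifeartaigh model
\cite{ORaifeartaigh:1975nky}, and $N$ connects it to $X$. Besides the $U(1)$
acting on $X$ and $S$ there is a $Z_4$ R-symmetry under which $\Sigma$,
$\Phi$, $X$ and $W$ change sign.

Our result is the following. Suppose that
\begin{equation}
\label{eq:region}
m\le m_0\; ,\qquad 9h^2+192\pi^2\,\frac{\epsilon^2}{m_0^2}\le\lambda^2\; .
\end{equation}
Fix the ratios $h/\lambda$, $\epsilon/\lambda m_0$ and $m/m_0$, and take
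$\lambda$, $y$, $\lambda f/m^2$ and $m_0/M$ sufficiently small. Then there is
a locally stable vacuum with $u\equiv|yS|^2$ of order $m_0^2$, in which
\begin{equation}
\label{eq:result}
|F|\simeq\frac{\epsilon f}{\sqrt u}\neq0\; ,\qquad
G=\mathcal O\!\left(\frac{y^2}{16\pi^2}\right)
 +\mathcal O\!\left(\frac{u}{M^2}\right) .
\end{equation}
The coefficients depend on the fixed ratios and on logarithms of $M^2/u$.
Since \eq{region} consists of inequalities, no relation between parameters is
tuned.

To derive this we first study the hidden sector by itself. At $f=0$ it has a
moduli space with coordinates $\Sigma$ and $S\neq0$, on which
\begin{equation}
\label{eq:moduli}
N=\Phi=\bar\Phi=0\; ,\qquad X=\frac{\epsilon\,\Sigma}{yS}\; .
\end{equation}
The other four multiplets are massive, and for $\lambda f\ll m^2$ we may
integrate them out supersymmetrically. This leaves $W=f\Sigma$ and, using the
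standard one-loop formula \cite{Grisaru:1996ve},
\begin{equation}
\label{eq:K}
K=|\Sigma|^2+|S|^2+\frac{\epsilon^2}{u}\,|\Sigma|^2
 +\frac{1}{32\pi^2}\int_0^\infty\! dt\;
 \ln\det\!\left(1+\frac{\mathcal M^\dagger\mathcal M}{t}\right) .
\end{equation}
The third term is $X^\dagger X$. In the last term $\mathcal M$ is the fermion
mass matrix and $t$ is the squared Euclidean loop momentum. Its logarithmic
divergence is absorbed into the first two terms, with couplings renormalized
near $m_0$. We count $\epsilon^2/u$, $\lambda^2/16\pi^2$ and $h^2/16\pi^2$ as
the same order, and work to first order in them. The determinant, computed in
the Appendix, is
\begin{equation}
\label{eq:det}
\begin{split}
\det(t+\mathcal M^\dagger\mathcal M)={}&P^2
 +t\left[\lambda^2(t+u)^2+h^2(t+m^2)^2\right]|\Sigma|^2\\
 &-t^2h\lambda\, m_0^2\,(\Sigma^2+\Sigma^{\dagger2})
 +t^2h^2\lambda^2|\Sigma|^4\; ,\\
P\equiv{}&(t+u)(t+m^2)+t\,m_0^2\; .
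\end{split}
\end{equation}

The scalar potential is
\begin{equation}
\label{eq:V}
V=\frac{f^2}{K_{\Sigma\bar\Sigma}-|K_{\Sigma\bar S}|^2/K_{S\bar S}}\; .
\end{equation}
It is even in $\Sigma$ because of the $Z_4$ symmetry. We show in the Appendix
that both real components of $\Sigma$ have positive masses squared at
$\Sigma=0$ whenever $h\le\lambda/3$ and $u\ge m_0^2$. At $\Sigma=0$ we have
$V=f^2/Z(u)$, with
\begin{equation}
\label{eq:Z}
Z(u)=1+\frac{\epsilon^2}{u}+\frac1{32\pi^2}\int_0^\infty\! dt\;t\;
 \frac{\lambda^2(t+u)^2+h^2(t+m^2)^2}{P^2}\; .
\end{equation}
The divergence does not depend on $u$. Using
$\partial_u[(t+u)/P]=t\,m_0^2/P^2$ and $\partial_uP=t+m^2$, we obtain the
slope of the potential,
\begin{equation}
\label{eq:slope}
u\frac{dV}{du}=f^2\left[\frac{\epsilon^2}{u}
 -\frac{\lambda^2a(u)-h^2b(u)}{16\pi^2}\right] ,
\end{equation}
in terms of the two positive functions
\begin{equation}
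\label{eq:ab}
a(u)=u\,m_0^2\int_0^\infty\! dt\;\frac{t^2(t+u)}{P^3}\; ,\qquad
b(u)=u\int_0^\infty\! dt\;\frac{t\,(t+m^2)^3}{P^3}\; .
\end{equation}
The two loops act in opposite directions. Raising $u$ reduces the mixing of
$\Phi$ with the heavier states, which enhances the $\Phi$ loop in $Z$ and
lowers the energy. It also makes $N$ heavier, which suppresses the $N$ loop
and raises the energy.

In the Appendix we prove that for $m\le m_0$
\begin{equation}
\label{eq:bounds}
a\!\left(\tfrac32m_0^2\right)>\frac1{18}\; ,\qquad
a(u)\le m_0^2\,\frac{\ln(u/m^2)}{u-m^2}\; ,\qquad
\frac{u}{2(u+m_0^2)}\le b(u)\le\frac12\; .
\end{equation}
At $u=\frac32m_0^2$ the bracket in \eq{slope} is therefore smaller than
$(192\pi^2\epsilon^2/m_0^2+9h^2-\lambda^2)/288\pi^2$, so it is negative by
\eq{region}. At large $u$ it tends to $h^2/32\pi^2>0$. Hence $V$ has a
minimum at some finite $u>\frac32m_0^2$. Since \eq{region} implies
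$h<\lambda/3$, this point is also stable in the $\Sigma$ directions. The only
flat direction is the phase of $S$, which is the Goldstone boson. In this
vacuum $|F_\Sigma|\simeq f$, and \eq{moduli} gives $\langle X\rangle=0$ and
the value of $F$ in \eq{result}.

The argument uses only the signs of the slope at the ends of a finite
interval, and the positivity of the $\Sigma$ masses on that interval. These
are strict inequalities, so the minimum survives sufficiently small
corrections in $\lambda$, $y$ and $\lambda f/m^2$. Note also that \eq{region}
is sufficient but not necessary. It is enough that $h\le\lambda/3$ and that
\eq{slope} is negative at one point $u\ge m_0^2$.

We can now watch the cancellation take place. Restoring $Z_X$ amounts to
replacing $u$ by $u/Z_X$ in both terms of \eq{Z}. Hence
\begin{equation}
\label{eq:DX}
D_X=-\frac{\partial V}{\partial Z_X}
 =|F|^2-\frac{f^2}{16\pi^2}\left[\lambda^2a(u)-h^2b(u)\right] .
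\end{equation}
The first term gives the usual one-loop $B_\mu$. The second is a contribution
to $B_\mu$ with one more loop, but it is enhanced by $f^2/|F|^2$. Their sum
is the slope in \eq{slope}, and it vanishes in the vacuum. Higher orders in
$h$, $\lambda$, $\epsilon$ and $f$ move the minimum, but by \eq{ward} they
cannot spoil the cancellation.

Two corrections remain. The first is $D_S$. Its tree-level part
$|F_S|^2=|yNX|^2$ vanishes because $\langle X\rangle=0$, so it requires a
loop containing $S$. Such a loop is attached to $\Sigma$ either by the mixing
$\epsilon$ or by a second loop with the couplings $h$ and $\lambda$. This
gives
\begin{equation}
\label{eq:r}
\delta G=\mathcal O\!\left(\frac{(1+r)\,y^2}{16\pi^2}\right) ,\qquad
r\equiv\frac{\lambda^2f^2}{16\pi^2|F|^2}
 =\frac{\lambda^2u}{16\pi^2\epsilon^2}\; ,
\end{equation}
up to logarithms. The number $r$ depends only on the ratios we have held
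fixed. We have not computed the coefficient in \eq{r}, and we do not need it:
lowering $y$ increases $\langle S\rangle$ and leaves $u$ and $F$ unchanged.

The second correction comes from the finite messenger mass. The messengers
break the $U(1)$, but below $M$ they do so only through higher dimensional
operators, which displace the vacuum slightly and can fix the phase of $S$.
The leading operators are cubic in $X$, such as $X^\dagger X^2/M$ and
$X^\dagger X^2H_uH_d/M^3$. They are odd under the $Z_4$ symmetry and do not
contribute at first order. Corrections to $G$ therefore begin at order
$u/M^2$, which completes the derivation of \eq{result}.

The dominant $u/M^2$ correction to $B_\mu$ can be computed. The first term of
\eq{DX} probes the messengers at zero momentum, while the second probes them
at $t\sim u$. We show in the Appendix that the messenger loop multiplies
$k_B$ by the form factor
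\begin{equation}
\label{eq:ff}
\varphi(t)=\int_0^1\frac{dx}{\left[1+x(1-x)\,t/M^2\right]^2}\; ,\qquad
0\le1-\varphi(t)\le\min\!\left(1,\frac{t}{3M^2}\right) .
\end{equation}
A momentum dependent $Z_X$ replaces $u$ by $u/Z_X(t)$ under the integral in
\eq{Z}, so $\varphi$ must be inserted in the integrands of $a$ and $b$ in
\eq{DX}. Subtracting the minimization condition, we find for $y\to0$
\begin{equation}
\label{eq:Gpower}
G=r\,u\int_0^\infty\! dt\;\left[1-\varphi(t)\right]\,t\;
 \frac{m_0^2\,t\,(t+u)-(h/\lambda)^2(t+m^2)^3}{P^3}\; .
\end{equation}
Messenger vertices with more than two $X$ legs cost additional loops or
powers of $\epsilon^2/u$. Bounding the two terms of \eq{Gpower} separately
gives
\begin{equation}
\label{eq:Gbound}
-\,r\,\frac{h^2}{\lambda^2}\,\frac{u}{3M^2}
 \left[1+\ln\!\left(1+\frac{3M^2}{u}\right)\right]
 \;\le\; G\;\le\; r\,\frac{m_0^2}{3M^2}\; .
\end{equation}

As an illustration at this order, take $\lambda=1$, $h=1/4$, $m=m_0$ and
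$\epsilon=0.049\,m_0$. This point lies outside \eq{region} but meets the
weaker condition stated above. The minimum is at $u\approx30\,m_0^2$, where
$f/|F|\approx110$ and $r\approx80$. For $\sqrt f=10^{10}$~GeV,
$m_0=2\times10^{10}$~GeV and $M=9\times10^{12}$~GeV we obtain
$|F|/M\approx100$~TeV, as needed for TeV gaugino masses. The bound in
\eq{Gbound} gives
\begin{equation}
|G|<3\times10^{-3}\; ,\qquad
\frac{|B_\mu|}{|\mu|^2}<\frac{0.5}{n|\lambda_u\lambda_d|}\; .
\end{equation}
For $y=10^{-2}$ the correction in \eq{r} is of order $5\times10^{-5}$ times a
logarithm. If we vary the overall hidden scale at fixed $F/M$, the bound in
\eq{Gbound} scales as $(100~\text{TeV}/\sqrt f\,)^2$ up to the logarithm.
This exponent of two should be compared with $\gamma/\Delta_X\lesssim0.35$
for the bootstrap values quoted earlier.

What spectrum does the model predict? Between $M$ and $\sqrt u$ the MSSM
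interactions only change the coefficients of the operators which we absorbed
into $\delta Z_X$, and all of these multiply $D_X$. Thus \eq{soft} continues
to hold down to the hidden sector masses. There the gaugino masses, the
$A$-terms and $\mu$ are unsuppressed, while for $G\to0$
\begin{equation}
\label{eq:bc}
B_\mu=0\; ,\qquad m^2_{\tilde q,\tilde l}=0\; ,\qquad
m^2_{H_u}=m^2_{H_d}=-|\mu|^2\; ,
\end{equation}
up to MSSM threshold corrections. At lower energies MSSM running regenerates
$B_\mu$ and the scalar masses. These are the boundary conditions of scalar
sequestering \cite{Murayama:2007ge,Perez:2008ng}. In particular, the large
one-loop Higgs soft masses produced by general messenger sectors are removed
together with $B_\mu$. Electroweak symmetry breaking with complete or partial
sequestering has been studied in
\cite{Perez:2008ng,Asano:2008qc,Knapen:2013zla,Martin:2017vlf,Baer:2024sq}.
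The exact limit of \eq{bc} is strongly constrained, and we do not attempt a
new fit here.

We add three comments. The first concerns the relation to earlier
obstructions. In our model $X^\dagger X$ has almost its free dimension, and
it is the expectation value which is small. The bounds of
\cite{Poland:2010wg,Poland:2011ey,Green:2012nqa} constrain dimensions and
therefore do not limit $G$. Roy and Schmaltz required the hidden sector to
have no conserved current which is broken by the messengers
\cite{Roy:2007nz}. Such a current is dangerous when the terms which break
supersymmetry violate it, as a superpotential linear in $X$ alone does. When
they respect it, its Ward identity can supply the suppression.

Second, the cancellation is specific to $X^\dagger X$, and
$\Sigma^\dagger\Sigma$ is not affected. This has a cost: Planck suppressed
couplings of $\Sigma$ give the usual corrections of order the gravitino mass,
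which is about $24$~GeV in our example. It also has a benefit. Additional
messengers which couple weakly to $\Sigma$, and not to $X$ or the Higgs
fields, generate ordinary gauge mediated masses. They affect the Ward
identity only through loops of Standard Model gauge fields. Our solution to
the $\mu/B_\mu$ problem therefore does not require the sfermion masses to
vanish at the intermediate scale.

Third, the vacuum is metastable. There are supersymmetric vacua at $S=0$, but
the usual dimensional estimate of the bounce action,
$|\langle S\rangle|^4/f^2$, is very large. The radial mode of $S$ is heavy,
of order $100$~TeV in our example. Its phase and its fermionic partner are
light, with couplings suppressed by $\langle S\rangle\sim10^{13}$~GeV. We
have not studied their cosmology, and we have put in the mass scales and the
form of \eq{w-hidden} by hand.

Summary: the hidden sector can solve the $\mu/B_\mu$ problem without strong
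coupling. If $X$ enters the hidden superpotential only through a product $SX$
with a weakly coupled field $S$, then the equation of motion of $S$ sets the
$D$-term of $X^\dagger X$ to zero up to small corrections. We gave a
renormalizable model with a locally stable vacuum in which this happens while
the $F$-term of $X$ is nonzero. With the simplest messenger sector, $\mu$ and
the gaugino masses keep their one-loop values, and $B_\mu$ and the scalar
masses are suppressed by a factor which can be made arbitrarily small.

\section*{Appendix}

Here we supply the four calculations used in the text: the determinant, the
stability of $\Sigma$, the bounds on $a$ and $b$, and the messenger loop.

We begin with the determinant. On the moduli space of \eq{moduli} the mass
matrix in the basis $(X,N,\Phi,\bar\Phi)$ is
\begin{equation}
\mathcal M=\begin{pmatrix}
0&s&0&0\\ s&h\Sigma&-m_0&0\\ 0&-m_0&\lambda\Sigma&m\\ 0&0&m&0
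\end{pmatrix} .
\end{equation}
There are also entries $-\epsilon$ and $yX$ which connect $N$ to $\Sigma$ and
$S$. After a unitary rotation of $(X,\Sigma,S)$ their only effect is to
replace $u=|s|^2$ by $u+\epsilon^2+y^2|X|^2$, which inside the loop is of
higher order. We have
$\det(t+\mathcal M^\dagger\mathcal M)=t^4+e_1t^3+e_2t^2+e_3t+e_4$, where
$e_k$ is the sum of the squared moduli of the $k\times k$ minors of
$\mathcal M$:
\begin{equation}
\begin{split}
e_1&=2(u+m^2+m_0^2)+(\lambda^2+h^2)|\Sigma|^2\; ,\\
e_2&=u^2+m^4+4um^2+2m_0^2(u+m^2)+2(\lambda^2u+h^2m^2)|\Sigma|^2
     +|h\lambda\Sigma^2-m_0^2|^2\; ,\\
e_3&=2um^2(u+m^2+m_0^2)+(\lambda^2u^2+h^2m^4)|\Sigma|^2\; ,\\
e_4&=u^2m^4\; .
\end{split}
\end{equation}
Collecting powers of $\Sigma$ gives \eq{det}.

Next we show that $\Sigma=0$ is stable. Write the determinant as
$P^2[1+\alpha|\Sigma|^2-\beta(\Sigma^2+\Sigma^{\dagger2})+\eta^2|\Sigma|^4]$,
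with
\begin{equation}
\alpha=t\,\frac{\lambda^2(t+u)^2+h^2(t+m^2)^2}{P^2}\; ,\qquad
\beta=\frac{t^2h\lambda\,m_0^2}{P^2}\; ,\qquad
\eta=\frac{t\,h\lambda}{P}\; .
\end{equation}
Expanding the logarithm in \eq{K} to fourth order, the part of
$K_{\Sigma\bar\Sigma}$ which is quadratic in $\Sigma$ is
\begin{equation}
\label{eq:dK}
\delta K_{\Sigma\bar\Sigma}=-\frac1{32\pi^2}\int_0^\infty\! dt
 \left[(2\alpha^2+4\beta^2-4\eta^2)|\Sigma|^2
 -3\alpha\beta\,(\Sigma^2+\Sigma^{\dagger2})\right] .
\end{equation}
From the definition of $P$ and the inequality between arithmetic and
geometric means,
\begin{equation}
\eta=\frac{t\,h\lambda\,(t+u)(t+m^2)}{P^2}+\beta\le\frac\alpha2+\beta\; .
\end{equation}
Together with $\Sigma^2+\Sigma^{\dagger2}\le2|\Sigma|^2$, this shows that the
bracket in \eq{dK} is at least $\alpha(\alpha-10\beta)|\Sigma|^2$. For
$h\le\lambda/3$ and $u\ge m_0^2$ we also have
\begin{equation}
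\frac\beta\alpha\le\frac h\lambda\,\frac{m_0^2\,t}{(t+u)^2}
 \le\frac h\lambda\,\frac{m_0^2}{4u}\le\frac1{12}\; .
\end{equation}
The mixing term in \eq{V} can only raise the energy. Hence, to second order
in $\Sigma$,
\begin{equation}
V(\Sigma,u)-V(0,u)\ge\frac{f^2|\Sigma|^2}{192\pi^2}
 \int_0^\infty\! dt\;\alpha^2\; ,
\end{equation}
and both masses squared are positive.

We now prove \eq{bounds}. The bounds on $b$ follow from
$t+u\le P/(t+m^2)\le t+u+m_0^2$ and $\int_0^\infty dt\;t/(t+c)^3=1/2c$. The
upper bound on $a$ follows from $P\ge(t+u)(t+m^2)$, which gives
\begin{equation}
a(u)\le u\,m_0^2\int_0^\infty\!\frac{t^2\,dt}{(t+u)^2(t+m^2)^3}
 \le m_0^2\int_0^\infty\!\frac{dt}{(t+u)(t+m^2)}\; .
\end{equation}
To evaluate $a$ exactly, factorize $P=(t+p)(t+q)$ and decompose $(t+u)/P$
into partial fractions. Then
\begin{equation}
\begin{split}
a(u)&=u\,m_0^2\;\frac{(u-p)\,J(p,q)+(q-u)\,J(q,p)}{q-p}\; ,\\
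J(p,q)&\equiv\int_0^\infty\!\frac{t^2\,dt}{(t+p)^3(t+q)^2}
 =\frac{q(q+2p)}{(q-p)^4}\,\ln\frac qp-\frac{5q+p}{2(q-p)^3}\; .
\end{split}
\end{equation}
Because $P$ increases with $m$, the smallest value of $a$ for $m\le m_0$ is
reached at $m=m_0$. For this value and $u=\frac32m_0^2$ we have
$p=\frac12m_0^2$ and $q=3m_0^2$, so that
\begin{equation}
a=\frac{342\ln6-435}{3125}=0.0568\ldots>\frac1{18}\; .
\end{equation}
The integral $b$ is elementary as well. For the example in the text, with
$m=m_0$ and $u/m_0^2=20,\ 30,\ 40$, one has $a\approx0.0507,\ 0.0430,\ 0.0376$
and $b\approx0.478,\ 0.485,\ 0.488$. Thus
$(u/m_0^2)(a-b/16)\approx0.42,\ 0.38,\ 0.28$, which is to be compared with
$16\pi^2\epsilon^2/m_0^2\approx0.38$. The slope in \eq{slope} is negative at
the first point, positive at the last, and vanishes near the middle one.

Finally we consider the messenger loop. In a constant background each of the
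$n$ sets of mixed messengers has the Dirac mass matrix
\begin{equation}
\mathcal M_R=\begin{pmatrix}M+X&\lambda_uH_u\\ \lambda_dH_d&M+X\end{pmatrix}
\end{equation}
and contributes
$\frac1{16\pi^2}\int dt\,\ln\det(1+\mathcal M_R^\dagger\mathcal M_R/t)$ to
the K\"ahler potential. The term proportional to $H_uH_d$ is
\begin{equation}
-\frac{n\lambda_u\lambda_d}{16\pi^2}\,H_uH_d
 \int_0^\infty\! dt\;\frac{(M+X^\dagger)^2}{(t+|M+X|^2)^2}
 =-\frac{n\lambda_u\lambda_d}{16\pi^2}\;\frac{M+X^\dagger}{M+X}\,H_uH_d\; ,
\end{equation}
and its expansion gives $k_\mu$ and $k_B$. At external momentum $\ell$, with
$\ell^2=t$, the kinetic term of $X$ receives the correction
\begin{equation}
\delta Z_X(t)=n\int\!\frac{d^4k}{(2\pi)^4}\,\text{Tr}\left[
 \frac1{k^2+\mathcal M_R^\dagger\mathcal M_R}\;
 \frac1{(k+\ell)^2+\mathcal M_R\mathcal M_R^\dagger}\right]_{X=0} .
\end{equation}
To extract the part which is holomorphic in the Higgs fields we may set
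$\mathcal M_R^\dagger=M$. The eigenvalues of $\mathcal M_R$ are $M\pm v$ with
$v^2=\lambda_u\lambda_dH_uH_d$, so up to a constant
\begin{equation}
\delta Z_X(t)=-\frac n{16\pi^2}\sum_\pm\int_0^1\! dx\;
 \ln\left[M^2\pm Mv+x(1-x)\,t\right] .
\end{equation}
The term of order $v^2$ is $k_B\,\varphi(t)\,H_uH_d/M^2$, with $\varphi$
given in \eq{ff}. The bound on $\varphi$ follows from $1-(1+z)^{-2}\le2z$ for
$z\ge0$. Using $P\ge(t+u)(t+m^2)$ once more, the two integrals in \eq{Gpower}
obey
\begin{equation}
\begin{split}
u\int_0^\infty\! dt\,(1-\varphi)\,\frac{t^2(t+u)}{P^3}
 &\le\frac u{3M^2}\int_0^\infty\!\frac{dt}{(t+u)^2}=\frac1{3M^2}\; ,\\
u\int_0^\infty\! dt\,(1-\varphi)\,\frac{t\,(t+m^2)^3}{P^3}
 &\le\frac u{3M^2}\int_0^{3M^2}\!\!\frac{dt}{t+u}
 +u\int_{3M^2}^\infty\frac{dt}{t^2}\; ,
\end{split}
\end{equation}
which gives \eq{Gbound}.

\begin{thebibliography}{99}

\bibitem{Dine:1994vc}
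M.~Dine, A.~E.~Nelson and Y.~Shirman, Phys.\ Rev.\ \textbf{D51}, 1362 (1995),
hep-ph/9408384.

\bibitem{Dine:1995ag}
M.~Dine, A.~E.~Nelson, Y.~Nir and Y.~Shirman, Phys.\ Rev.\ \textbf{D53}, 2658
(1996), hep-ph/9507378.

\bibitem{Giudice:1998bp}
G.~F.~Giudice and R.~Rattazzi, Phys.\ Rept.\ \textbf{322}, 419 (1999),
hep-ph/9801271.

\bibitem{Dvali:1996cu}
G.~R.~Dvali, G.~F.~Giudice and A.~Pomarol, Nucl.\ Phys.\ \textbf{B478}, 31
(1996), hep-ph/9603238.

\bibitem{Roy:2007nz}
T.~S.~Roy and M.~Schmaltz, Phys.\ Rev.\ \textbf{D77}, 095008 (2008),
arXiv:0708.3593.

\bibitem{Murayama:2007ge}
H.~Murayama, Y.~Nomura and D.~Poland, Phys.\ Rev.\ \textbf{D77}, 015005
(2008), arXiv:0709.0775.

\bibitem{Giudice:1988yz}
G.~F.~Giudice and A.~Masiero, Phys.\ Lett.\ \textbf{B206}, 480 (1988).

\bibitem{Giudice:2007ca}
G.~F.~Giudice, H.~D.~Kim and R.~Rattazzi, Phys.\ Lett.\ \textbf{B660}, 545
(2008), arXiv:0711.4448.

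\bibitem{Komargodski:2008ax}
Z.~Komargodski and N.~Seiberg, JHEP \textbf{03}, 072 (2009), arXiv:0812.3900.

\bibitem{Dine:2004dv}
M.~Dine et al., Phys.\ Rev.\ \textbf{D70}, 045023 (2004), hep-ph/0405159.

\bibitem{Green:2012nqa}
D.~Green and D.~Shih, JHEP \textbf{09}, 026 (2012), arXiv:1203.5129.

\bibitem{Fitzpatrick:2011hh}
A.~L.~Fitzpatrick and D.~Shih, JHEP \textbf{10}, 113 (2011), arXiv:1104.5013.

\bibitem{Poland:2010wg}
D.~Poland and D.~Simmons-Duffin, JHEP \textbf{05}, 017 (2011),
arXiv:1009.2087.

\bibitem{Poland:2011ey}
D.~Poland, D.~Simmons-Duffin and A.~Vichi, JHEP \textbf{05}, 110 (2012),
arXiv:1109.5176.

\bibitem{Knapen:2013zla}
S.~Knapen and D.~Shih, JHEP \textbf{08}, 136 (2014), arXiv:1311.7107.

\bibitem{Schmaltz:2006qs}
M.~Schmaltz and R.~Sundrum, JHEP \textbf{11}, 011 (2006), hep-th/0608051.

\bibitem{Andrey:2010vx}
C.~Andrey and C.~A.~Scrucca, Nucl.\ Phys.\ \textbf{B834}, 363 (2010),
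arXiv:1002.3764.

\bibitem{Ciafaloni:1997gy}
P.~Ciafaloni and A.~Pomarol, Phys.\ Lett.\ \textbf{B404}, 83 (1997),
hep-ph/9702410.

\bibitem{Dimopoulos:1997je}
S.~Dimopoulos, G.~R.~Dvali and R.~Rattazzi, Phys.\ Lett.\ \textbf{B413}, 336
(1997), hep-ph/9707537.

\bibitem{Perez:2008ng}
G.~Perez, T.~S.~Roy and M.~Schmaltz, Phys.\ Rev.\ \textbf{D79}, 095016
(2009), arXiv:0811.3206.

\bibitem{Craig:2013wga}
N.~Craig, S.~Knapen and D.~Shih, JHEP \textbf{08}, 118 (2013),
arXiv:1302.2642.

\bibitem{Luty:2001jh}
M.~A.~Luty and R.~Sundrum, Phys.\ Rev.\ \textbf{D65}, 066004 (2002),
hep-th/0105137.

\bibitem{ORaifeartaigh:1975nky}
L.~O'Raifeartaigh, Nucl.\ Phys.\ \textbf{B96}, 331 (1975).

\bibitem{Grisaru:1996ve}
M.~T.~Grisaru, M.~Ro\v{c}ek and R.~von Unge, Phys.\ Lett.\ \textbf{B383}, 415
(1996), hep-th/9605149.

\bibitem{Asano:2008qc}
M.~Asano, J.~Hisano, T.~Okada and S.~Sugiyama, Phys.\ Lett.\ \textbf{B673},
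146 (2009), arXiv:0810.4606.

\bibitem{Martin:2017vlf}
S.~P.~Martin, Phys.\ Rev.\ \textbf{D97}, 035006 (2018), arXiv:1712.05806.

\bibitem{Baer:2024sq}
H.~Baer, V.~Barger and D.~Martinez, arXiv:2401.15465.

\end{thebibliography}

\end{document}
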